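\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\al\alpha \let\bt\beta
\let\la\lambda \let\La\Lambda
\let\om\omega \let\Om\Omega
\let\phi\varphi \let\eps\varepsilon
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Vanishing Conditions and Shuffle Products]
{Vanishing Conditions for Solutions of the Elliptic QKZB Equations,
Shuffle Products, and Reflections of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Varchenko proved that Weyl anti-symmetrized hypergeometric
solutions of the elliptic qKZB equations, and Weyl anti-symmetrized Bethe
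eigenfunctions, vanish wherever the $sl_2$ fusion rules fail. We give a short
proof for arbitrary positive integer highest weights. Values of coordinates are
labelled by closed paths of heights. Associativity of the shuffle product and a
trace property allow one to change the sign of a single height, and one ordering
rule then changes all the signs. No R-matrices or monodromy theorems are used.
The eigenvectors of restricted interaction-round-a-face models follow.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give short proofs of the two main results of Felder
and Varchenko in \cite{FV}: the quantum vanishing conditions, and the
construction of eigenvectors for the restricted models of \cite{ABF}.

Conformal blocks on a torus are Weyl anti-symmetric theta functions of a variable
$\la$, with zeros of prescribed order on the root hyperplanes. Quantization replaces
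the KZB differential equations by the qKZB difference equations, which depend on a
parameter $\eta$. It was discovered in \cite{FV} that for $sl_2$ the multiple zero
at $\la=0$ splits into a string of zeros $\la=2\eta k$ governed by the fusion rules.

Here is the statement. Let $\La_1,\dots,\La_n$ be positive integers with sum $2m$,
and let $L_\La$ be the irreducible $sl_2$-module of highest weight $\La$. An
{\it index} is a vector $M=(m_1,\dots,m_n)$ of non-negative integers with sum $m$.
It is {\it admissible} if $m_j\leq\La_j$ for all $j$, and then we put
$\bar M=(\La_1-m_1,\dots,\La_n-m_n)$. The admissible indices label the reduced basis
$E_M$ of the zero weight space of $L_{\La_1}\otimes\dots\otimes L_{\La_n}$, see
Section \ref{defs}. The Weyl anti-symmetrization of a function
$v=\sum v_M(\la)E_M$ has the coordinates
\[
Av_M(\la)=v_M(\la)-v_{\bar M}(-\la).
\]
Integers $(b_1,\dots,b_n)$ {\it obey the fusion rules} if they are non-negative and
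$L_{\La_j}$ occurs in $L_{b_{j-1}}\otimes L_{b_j}$ for all $j$, where $b_0=b_n$.

\begin{thm}\label{main}
Let $v$ be a hypergeometric solution of the qKZB equations or a Bethe
eigenfunction. Let $M$ be an admissible index, $k$ an integer, and
$x_j=k-\sum_{l\leq j}(\La_l-2m_l)$. Then
\[
v_M(2\eta k)=v_{\bar M}(-2\eta k),\qquad\text{that is,}\qquad Av_M(2\eta k)=0,
\]
unless $(x_1-1,\dots,x_n-1)$ or $(-x_1-1,\dots,-x_n-1)$ obeys the fusion rules.
\end{thm}

These are the vanishing conditions of \cite[Secs.~10.2, 11.4, 11.6]{FV}, including
the case $n=1$. If all $\La_j=1$, they say that $Av_M(2\eta k)=0$ unless the
{\it heights} $x_j$ are all positive or all negative. This special case gives
Theorems 1 and 2 of \cite{FV}, and it leads to the second result,
\cite[Secs.~12.4, 12.5]{FV}.

\begin{thm}\label{irf}
Let all $\La_j=1$, and let $\psi$ be a Bethe eigenfunction of the transfer matrices
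with parameter $c$ and eigenvalue $\mathcal E(\zeta)$. In each of the following cases
the restriction of $A\psi$ to the indicated heights satisfies the eigenvalue
equations of the restricted model, with the eigenvalue $\mathcal E(\zeta)$.
\begin{enumerate}
\item[I.] $\eta$ is generic, and the heights are the positive integers.
\item[II.] $2\eta=1/N$ for an integer $N\geq2$, $e^{2c}=1$, and the heights are
$1,\dots,N-1$.
\end{enumerate}
\end{thm}

As in \cite{FV}, Theorem \ref{main} is deduced from certain resonance relations
between coordinates. The proof in \cite{FV} has three stages, and we replace each
of them.
\begin{enumerate}
\item[I.] The relations for neighboring tensor factors are proved in
\cite[Secs.~3.6, 3.9]{FV} by interpolation in a space of theta functions of many
variables. Here they are two ways of bracketing one shuffle product.
\item[II.] The relation for the last and the first factors is derived in
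\cite[Secs.~6.2, 6.3]{FV} from R-matrices, the qKZB equations and the monodromy
theorem of \cite{FTV2}. Here it is a trace property, obtained by multiplying Bethe
equations or by translating a cycle.
\item[III.] The relations are combined in \cite[Sec.~10.3]{FV} through a long case
analysis. Here each relation changes the sign of one height, and a single rule gives
an order in which all signs can be changed.
\end{enumerate}

Several ingredients come from earlier work. Weight functions were built with an
associative product in \cite{FTV1}. It is a shuffle product of the kind studied in
\cite{FO}, see also \cite{FRV}. Lemma \ref{power} is a form of the theta function
identity used in \cite{JLMP} to compute powers of screening operators. The closest
precedent is the treatment of the case $n=1$ in \cite[Sec.~6.4]{FV}, where the
weight function is split in two and one group of variables is translated. Our proof
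shows that this device gives the relations for every $n$.

Styrkas and Varchenko \cite{SV} gave another proof in the trigonometric limit without
spectral parameters. They identify the solutions with traces of intertwining operators
and prove a Weyl formula for these traces. The factors $Q_j$ below play the role that
inclusions of Verma modules play there. We know of no proof in the elliptic case other
than that of \cite{FV}.

Section \ref{defs} contains the definitions. The only theorems we quote are those
which provide the objects in Theorems \ref{main} and \ref{irf}: the hypergeometric
integrals admit analytic continuation, and the Bethe ansatz gives eigenfunctions.
Section \ref{res} proves the resonance relations, Section \ref{van} proves
Theorem \ref{main} and its version at roots of unity, and Section \ref{models} proves
Theorem \ref{irf}.

\section{Weight functions, Bethe eigenfunctions, hypergeometric solutions}\label{defs}

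\subsection{The shuffle product}
Let $\theta(t)$ be the odd Jacobi theta function with modulus $\tau$. Its zeros are
simple and form the lattice $\Z+\tau\Z$, and
\[
\theta(t+1)=-\theta(t),\qquad \theta(t+\tau)=-e^{-2\pi it-\pi i\tau}\theta(t).
\]
Fix $\eta$ with $\theta(2\eta)\neq0$, and put
\[
\phi(t)=\frac{\theta(t+2\eta)}{\theta(t)},\qquad
[r]=\frac{\theta(2\eta r)}{\theta(2\eta)},\qquad
[r]!=[1]\cdots[r],\qquad [M]!=\prod_j[m_j]!\,.
\]
The {\it shuffle product} of symmetric functions $f,g$ of $r$ and $r'$ variables is
\[
(f*g)(t_1,\dots,t_{r+r'})=\sum_{|S|=r}f(t_S)\,g(t_{S'})
\prod_{\al\in S,\,\bt\in S'}\phi(t_\al-t_\bt),
\]
where $S\subset\{1,\dots,r+r'\}$ and $S'$ is its complement. The product is
associative, since both bracketings of a triple product give the same sum over
partitions into three subsets. For a function $f$ of one variable we write
$f^{\otimes r}=f(t_1)\cdots f(t_r)$.

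\subsection{Weight functions, \cite{FTV1}}
Let $n,m\geq1$, $z,\vec\La\in\C^n$ and $a_j=\eta\La_j$. Define
\[
G_j(t)=\prod_{l\leq j}\frac{\theta(t-z_l+a_l)}{\theta(t-z_l-a_l)},\qquad
f_{j,\xi}(t)=G_{j-1}(t)\,\frac{\theta(t-z_j-a_j+2\eta\xi)}{\theta(t-z_j-a_j)}
\qquad(\xi\in\C).
\]
Thus $G_0=1$ and
\begin{equation}\label{ends}
f_{j,0}=G_{j-1},\qquad f_{j,\La_j}=G_j.
\end{equation}
The {\it heights} of a pair $(M,\la)$, where $M$ is an index and $\la\in\C$, are
\begin{equation}\label{heights}
x_0=\la/2\eta,\qquad x_j=x_{j-1}-\La_j+2m_j,\quad j=1,\dots,n.
\end{equation}
Let $U=\prod_{\al<\bt}\phi(t_\al-t_\bt)$. The {\it weight function} $\om_M(t,\la)$ of
$t=(t_1,\dots,t_m)$ is given by
\begin{equation}\label{wf}
U\om_M=f_{1,x_0+m_1}^{\otimes m_1}*\dots*f_{n,x_{n-1}+m_n}^{\otimes m_n}.
\end{equation}
Expanding the product gives the sum over partitions in \cite[Sec.~3.3]{FV}. The
{\it mirror} weight function is obtained by reversing the order of the triples
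$(z_j,\La_j,m_j)$.

The shift $t_\al\to t_\al+\tau$ multiplies $U\om_M$ by
\begin{equation}\label{mult}
e^{-2\pi i(\la+2\eta m)}.
\end{equation}
Indeed, in a term where $t_\al$ belongs to the $j$-th factor, that factor contributes
$e^{-4\pi i\eta}$ raised to the power $\sum_{l<j}\La_l+x_{j-1}+m_j$, and the functions
$\phi$ contribute the power $\sum_{l>j}m_l-\sum_{l<j}m_l$. The two exponents add up
to $x_0+m$.

Let $\HH_m$ be the space of meromorphic functions $f(t_1,\dots,t_m)$, $1$-periodic in
each variable, for which $\Theta f$ is entire, where
\[
\Theta=\prod_{\al<\bt}\theta(t_\al-t_\bt)\prod_{\al,l}\theta(t_\al-z_l-a_l).
\]
Every term of a shuffle product of elements of $\HH_r$ and $\HH_{r'}$ lies in
$\HH_{r+r'}$. In particular, $U\om_M\in\HH_m$.

Unless stated otherwise, we assume $\sum\La_j=2m$. The indices then label the standard
basis $e_M$ of the zero weight space in the tensor product of Verma modules
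$V_{\La_1}\otimes\dots\otimes V_{\La_n}$. The {\it reduced coordinate} $v_M$ of a vector
$v$ is $[M]!$ times its coefficient of $e_M$, so the reduced basis is $E_M=e_M/[M]!$.
For positive integer weights, the projection to
$L_{\La_1}\otimes\dots\otimes L_{\La_n}$ discards the non-admissible coordinates.
We keep all coordinates in the proofs.

\subsection{Bethe eigenfunctions, \cite{FTV1, FV2}}\label{bethe}
Let $c\in\C$ and
\[
B_\al(t)=G_n(t_\al)\prod_{\bt\neq\al}
\frac{\theta(t_\al-t_\bt-2\eta)}{\theta(t_\al-t_\bt+2\eta)}.
\]
Let $t^*$ be a point at which none of the denominators here vanishes and the Bethe
equations $B_\al(t^*)=e^{-4\eta c}$, $\al=1,\dots,m$, hold. The corresponding
{\it Bethe eigenfunction} $\psi$ has the reduced coordinates
\begin{equation}\label{psi}
\psi_M(\la)=e^{c\la}\,[M]!\,\om_M(t^*,\la).
\end{equation}
It is an eigenfunction of the qKZB operators with step zero \cite{FTV1}. If the
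$t^*_\al$ are distinct modulo $\Z+\tau\Z$, then $\psi$, with its tensor factors written
in the opposite order, is the common eigenfunction of the transfer matrices of
$V_{\La_n}(z_n)\otimes\dots\otimes V_{\La_1}(z_1)$ constructed in \cite[Sec.~3]{FV2},
up to a constant factor. So \eqref{psi} covers both kinds of Bethe eigenfunctions in
\cite{FV}. The reversal turns the fusion rules into the modified fusion rules of
\cite[Sec.~11.6]{FV}.

\subsection{Hypergeometric solutions, \cite{FTV2, MV}}\label{hyper}
Let $\Im p>0$. We write $\tilde\theta,\tilde\phi,\tilde U,\tilde\Theta$ for
$\theta,\phi,U,\Theta$ with modulus $p$ in place of $\tau$, and $\tilde\om_J$ for the
mirror weight function with modulus $p$. The elliptic gamma function is
\[
\Gamma(t)=\prod_{j,k\geq0}
\frac{1-e^{2\pi i((j+1)\tau+(k+1)p-t)}}{1-e^{2\pi i(j\tau+kp+t)}}.
\]
Comparison with the product formula for $\theta$ gives
\begin{equation}\label{gamma}
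\Gamma(t+p)=C_1e^{\pi it}\theta(t)\Gamma(t),\qquad
\frac1{\Gamma(t)}=C_2\,\theta(t)\tilde\theta(t)\Gamma(-t),
\end{equation}
where $C_1,C_2$ are nonzero and depend only on $\tau,p$. Put
$\Om_a(t)=\Gamma(t+a)/\Gamma(t-a)$, and for indices $M,J$ put
\[
u_{MJ}(\la,\mu)=e^{-\pi i\la\mu/2\eta}\int
\prod_{\al,l}\Om_{a_l}(t_\al-z_l)\prod_{\al<\bt}\Om_{-2\eta}(t_\al-t_\bt)\;
\om_M(t,\la)\,\tilde\om_J(t,\mu)\,dt.
\]
Here $\sum\La_j$ is at first unrestricted. The integral is taken over $\R^m/\Z^m$ when
$z\in\R^n$, $\Im\eta<0$ and all $\Im a_l>0$. Elsewhere it is defined by analytic
continuation, on the basis of two facts.
\begin{enumerate}
\item[(a)] The continuation is a single-valued meromorphic function of all the
parameters, entire in $\la,\mu$ \cite[Theorem 29]{FTV2}.
\item[(b)] For generic $z,\eta,\tau,p$, it is holomorphic near a vector $\vec\La$ of
positive integers if $M$ or $J$ is admissible \cite[Theorem 2]{MV}.
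\end{enumerate}
We follow the conventions of \cite[Secs.~5.2, 5.3]{FV}. In \cite{FTV2, MV} the second
weight function is not mirrored, and our argument applies equally to that choice.

A {\it hypergeometric solution} has reduced coordinates of the form
\begin{equation}\label{sol}
v_M(\la)=\sum_\nu g_\nu(z)\,[M]!\,u_{MJ_\nu}(\la,\mu_\nu),
\end{equation}
where $\sum\La_j=2m$, and either $\vec\La$ is generic, or it consists of positive
integers and all $J_\nu$ are admissible. The factors $g_\nu$ are chosen so that the qKZB
equations hold. We use only that they are independent of $M$ and $\la$.

\section{Resonance relations}\label{res}

\subsection{Paths and reflections}
A {\it path} is a sequence $x=(x_j)_{j\in\Z/n\Z}$ of complex numbers such that all
\[
m_j=(\La_j+x_j-x_{j-1})/2
\]
are non-negative integers. Since $\sum\La_j=2m$, formula \eqref{heights} identifies paths
with pairs $(M,\la)$. We write $v(x)=v_M(\la)$.

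Suppose that $x_j=r$ is an integer and $0\leq r\leq m_j$. Replacing $x_j$ by $-r$ gives
another path $x'$. We say that $x$ and $x'$ are {\it related by a reflection}.
For $n\geq2$, any two paths which differ only in the sign of one height $x_j$ are so
related, because then $x_j=m_j-m'_j$.

\begin{thm}\label{reflect}
Let $v$ be a Bethe eigenfunction or a hypergeometric solution. If $x$ and $x'$ are
related by a reflection, then $v(x)=v(x')$.
\end{thm}

These are the resonance relations of \cite[Secs.~6.5, 11.2]{FV}, written in terms of
heights. They are proved in Sections \ref{factor}--\ref{pf-hyper}.

\subsection{Factorization of weight functions}\label{factor}
For $\xi\in\C$ and $r\in\Z_{\geq0}$, put
\[
P_j(\xi,\xi+2r)=f_{j,\xi+1}*f_{j,\xi+3}*\dots*f_{j,\xi+2r-1},
\]
the empty product being $1$. By associativity,
$P_j(\xi,\xi')*P_j(\xi',\xi'')=P_j(\xi,\xi'')$.

\begin{lemma}\label{power}
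$P_j(\xi-r,\xi+r)=[r]!\,f_{j,\xi}^{\otimes r}$.
\end{lemma}

\begin{proof}
By induction on $r$, it suffices to prove
$f_{j,\xi-1}^{\otimes(r-1)}*f_{j,\xi+r-1}=[r]\,f_{j,\xi}^{\otimes r}$.
Put $s_\al=t_\al-z_j-a_j+2\eta\xi$ and cancel the factor
$\prod_\al G_{j-1}(t_\al)/\theta(t_\al-z_j-a_j)$. The claim becomes
\[
\sum_{\bt=1}^r\theta(s_\bt+2\eta(r-1))\prod_{\al\neq\bt}
\theta(s_\al-2\eta)\,\phi(s_\al-s_\bt)=[r]\prod_{\al=1}^r\theta(s_\al).
\]
The function
\[
\frac{\theta(s+2\eta(r-1))}{\theta(s-2\eta)}\prod_{\al=1}^r
\theta(s_\al-2\eta)\,\phi(s_\al-s)
\]
is elliptic in $s$. Up to the common factor $\theta(2\eta)/\theta'(0)$, its residue at
$s=s_\bt$ is minus the $\bt$-th term on the left, and its residue at $s=2\eta$ is the
right-hand side. The residues add up to zero.
\end{proof}

Put $W_j(\xi,\xi')=P_j(\xi,\La_j+\xi')$. By \eqref{wf} and Lemma \ref{power}, the function
$W(x)=[M]!\,U\om_M$ attached to a path $x$ is
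\begin{equation}\label{word}
W(x)=W_1(x_0,x_1)*W_2(x_1,x_2)*\dots*W_n(x_{n-1},x_n).
\end{equation}
Fix $r\in\Z_{\geq0}$ and let $Q_j=[r]!\,G_j^{\otimes r}$. By \eqref{ends} and
Lemma \ref{power}, we have $P_j(\La_j-r,\La_j+r)=Q_j$ and $P_j(-r,r)=Q_{j-1}$. Hence
\begin{equation}\label{split}
W_j(\xi,r)=W_j(\xi,-r)*Q_j,\qquad W_j(-r,\xi)=Q_{j-1}*W_j(r,\xi),
\end{equation}
whenever the right-hand sides are defined.

\subsection{Traces}
We call a linear functional $\langle\,\cdot\,\rangle$ on $\HH_m$ a {\it trace with
parameter $c$} if
\begin{equation}\label{trace}
\langle 1^{\otimes r}*F\rangle=e^{4\eta cr}\langle F*G_n^{\otimes r}\rangle
\end{equation}
for $0\leq r\leq m$ and all symmetric $F\in\HH_{m-r}$.

\begin{proposition}\label{formal}
For a trace with parameter $c$, the function $v(x)=e^{2\eta cx_0}\langle W(x)\rangle$
is invariant under reflections.
\end{proposition}

\begin{proof}
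Let $x_j=r$ and $x'_j=-r$, where $0\leq r\leq m_j$. Then $W_j(x_{j-1},-r)$ is defined.
If $1\leq j<n$, the two bracketings of
\[
W_j(x_{j-1},-r)*Q_j*W_{j+1}(r,x_{j+1})
\]
give $W(x)=W(x')$, by \eqref{word} and \eqref{split}. If $j=n$, put
$F=W_1(r,x_1)*\dots*W_n(x_{n-1},-r)$, which means $F=W_1(r,-r)$ for $n=1$.
Then $W(x)=F*Q_n$ and $W(x')=Q_0*F$. Since $x_0=r$ and $x'_0=-r$, the equality
$v(x)=v(x')$ follows from \eqref{trace}.
\end{proof}

It remains to verify \eqref{trace} for two functionals, and we do so term by term.
We have $1^{\otimes r}*F=\sum X_S$ and $F*G_n^{\otimes r}=\sum Y_S$, where $S$ runs over
the $r$-element subsets of $\{1,\dots,m\}$ and
\[
X_S=F(t_{S'})\prod_{\al\in S,\,\bt\in S'}\phi(t_\al-t_\bt),\qquad
Y_S=F(t_{S'})\prod_{\al\in S}G_n(t_\al)\prod_{\al\in S,\,\bt\in S'}\phi(t_\bt-t_\al).
\]

\subsection{Proof of Theorem \ref{reflect} for Bethe eigenfunctions}
Put $\langle f\rangle=(f/U)(t^*)$. This is defined on $\HH_m$, because the entire
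function $\Theta U$ does not vanish at $t^*$. By \eqref{psi},
$\psi(x)=e^{2\eta cx_0}\langle W(x)\rangle$. We have $Y_S=X_S\prod_{\al\in S}B_\al$,
since the factors with both indices in $S$ cancel in pairs. The Bethe equations give
$\langle Y_S\rangle=e^{-4\eta cr}\langle X_S\rangle$, and Proposition \ref{formal}
applies. \qed

\subsection{The integration cycle}\label{cycles}
Fix $J$ and $\mu$, and put $c=-\pi i\mu/2\eta$. Then
$[M]!\,u_{MJ}=e^{c\la}\int\rho\cdot[M]!\,U\om_M\,dt$, where
\[
\rho=\tilde U\tilde\om_J\prod_{\al,l}\Om_{a_l}(t_\al-z_l)\prod_{\al<\bt}D(t_\al-t_\bt),
\qquad D=\frac{\Om_{-2\eta}}{\phi\,\tilde\phi}.
\]
The second formula in \eqref{gamma} gives
\begin{align*}
\Om_a(t)&=C_2\,\theta(t-a)\tilde\theta(t-a)\,\Gamma(a+t)\Gamma(a-t),\\
D(t)&=C_2\,\theta(t)\tilde\theta(t)\,\Gamma(t-2\eta)\Gamma(-t-2\eta).
\end{align*}
Thus $D$ is even, and for any $\vec\La\in\C^n$ and $f\in\HH_m$,
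\begin{equation}\label{poles}
\rho f=\mathrm{const}\cdot(\tilde\Theta\tilde U\tilde\om_J)\,(\Theta f)
\prod_{\ell\in\LL}\Gamma(\ell(t)).
\end{equation}
The two factors in parentheses are entire, and $\LL$ consists of the affine functions
\[
a_l\pm(t_\al-z_l),\qquad t_\al-t_\bt-2\eta\quad(\al\neq\bt).
\]

The region where the cycle is the real torus does not meet the hyperplane
$\sum\La_j=2m$, so we describe a cycle at one point of that hyperplane. Choose
$\tau,p\in i\R_{>0}$, $z\in\R^n$, $\Im\eta<0$ and $\sum a_l=2\eta m$, with the parameters
otherwise generic. Then none of the numbers
\begin{equation}\label{circuits}
-2\eta k\quad(1\leq k\leq m),\qquad a_l+a_{l'}+z_l-z_{l'}-2\eta k\quad(0\leq k<m)
\end{equation}
has an integer real part. (For $n=1$ the last number is $2\eta(2m-k)$.) The poles of
$\Gamma$ lie in the set $\Pi=\Z+i\R_{\leq0}$.

For a smooth map $g:\R^m/\Z^m\to\R^m$, call the cycle $\gamma=\{s+ig(s)\}$ in
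$\C^m/\Z^m$ {\it good} if no $\ell\in\LL$ takes a value in $\Pi$ on it. This means that
$\Im\ell(s+ig(s))>0$ whenever $\Re\ell(s)\in\Z$, which is a convex condition on each
value $g(s)$.

\begin{lemma}\label{good}
At the chosen parameters a good cycle $\gamma$ exists. At these and all nearby
parameters, $u_{MJ}$ is given by integration over $\gamma$.
\end{lemma}

\begin{proof}
Put $t_0=0$, so that each $\ell\in\LL$ has the form $t_\al-t_\bt+\mathrm{const}$ with
$0\leq\al,\bt\leq m$. Given $s$, draw an arrow from $\bt$ to $\al$ for every such $\ell$
with $\Re\ell(s)\in\Z$. There is no oriented circuit, because the sum of the $\ell$
along a simple circuit is one of the numbers \eqref{circuits}. Hence there is a constant
vector $g$, with $g_0=0$, whose coordinates increase along the arrows as fast as we
wish. It satisfies the required inequalities at $s$, and therefore near $s$, where no
new arrows appear. A partition of unity combines these local choices into a good cycle
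$\gamma$.

Now replace every $a_l$ by $a_l+i\sigma$, $\sigma\geq0$. The cycle $\gamma$ stays good,
so by \eqref{poles} the integral over $\gamma$ is holomorphic in all parameters near this
ray. For large $\sigma$ the real torus is also good. By convexity the two cycles are then
homotopic through good cycles, and give the same integral.
\end{proof}

\subsection{Proof of Theorem \ref{reflect} for hypergeometric solutions}\label{pf-hyper}
Take the parameters and the cycle of Section \ref{cycles}. We show that
$\langle f\rangle=\int_\gamma\rho f\,dt$ is a trace with parameter $c$. The first formula
in \eqref{gamma} gives
\[
\Om_a(t+p)=e^{2\pi ia}\,\frac{\theta(t+a)}{\theta(t-a)}\,\Om_a(t),
\qquad\text{and hence}\qquad D(t+p)\phi(t+p)=D(t)\phi(-t).
\]
Let $\delta_S\in\{0,1\}^m$ be the indicator vector of $S$, and replace $t$ by
$t+p\delta_S$ in $\rho X_S$. By \eqref{mult}, the factor $\tilde U\tilde\om_J$ is
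multiplied by $e^{-2\pi i(\mu+2\eta m)r}$. The product of the $\Om_{a_l}$ is multiplied by
$e^{4\pi i\eta mr}\prod_{\al\in S}G_n(t_\al)$. For $\al\in S$ and $\bt\in S'$, the factor
$D(t_\al-t_\bt)\phi(t_\al-t_\bt)$ becomes $D(t_\al-t_\bt)\phi(t_\bt-t_\al)$. Nothing else
changes. Since $4\eta c=-2\pi i\mu$, we get
\begin{equation}\label{shift}
(\rho X_S)(t+p\delta_S)=e^{4\eta cr}(\rho Y_S)(t).
\end{equation}

Next we check that $\rho X_S$ has no poles on $\gamma+\sigma p\delta_S$ for
$0\leq\sigma\leq1$. The functions $\ell\in\LL$ whose imaginary parts decrease under this
translation are $a_l-t_\al+z_l$ and $t_\bt-t_\al-2\eta$, with $\al\in S$, $\bt\in S'$.
The definition of $X_S$ shows that $\Theta X_S$ is divisible by the product of
$\theta(\ell)$ over these $\ell$. By \eqref{gamma}, we may therefore replace their factors
$\Gamma(\ell)$ in \eqref{poles} by $\Gamma(\ell+p)$, keeping an entire prefactor.
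At a point $t+\sigma p\delta_S$ with $t\in\gamma$, every gamma function now has an
argument of the form
\[
\ell(t),\qquad \ell(t)+\sigma p,\qquad\text{or}\qquad \ell(t)+(1-\sigma)p.
\]
None of these lies in $\Pi$, because $\ell(t)\notin\Pi$ and $p\in i\R_{>0}$. So the
integrals of $\rho X_S$ over $\gamma$ and over $\gamma+p\delta_S$ agree, and
\eqref{shift} gives $\langle X_S\rangle=e^{4\eta cr}\langle Y_S\rangle$. By compactness,
the same holds for all nearby parameters with $\sum\La_j=2m$.

Fix $M$, $j$ and an integer $r$ with $0\leq r\leq m_j$, and let $M'$ be the index after
the reflection. Proposition \ref{formal} and Lemma \ref{good} give
\[
[M]!\,u_{MJ}(\la,\mu)=[M']!\,u_{M'J}(\la',\mu),\qquad
\la=2\eta\Bigl(r+\sum_{l\leq j}(\La_l-2m_l)\Bigr),
\]
where $\la'=\la$ for $j<n$ and $\la'=-\la$ for $j=n$. This holds on a nonempty open set
of parameters in the hyperplane $\sum\La_j=2m$. By (a) of Section \ref{hyper} it is an
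identity of meromorphic functions on that hyperplane. By (b) it specializes to positive
integer weights when $J$ is admissible. Taking the linear combinations \eqref{sol}
finishes the proof. \qed

\section{Vanishing conditions and fusion rules}\label{van}

In this section the $\La_j$ are positive integers, and $x$ is the path of a pair
$(M,2\eta k)$ with $M$ admissible and $k\in\Z$. Thus the heights are integers, and
\begin{equation}\label{adm}
|x_j-x_{j-1}|\leq\La_j,\qquad x_j-x_{j-1}\equiv\La_j\pmod 2.
\end{equation}
The path of $(\bar M,-2\eta k)$ is $-x$, so $Av(x)=v(x)-v(-x)$.

\subsection{Changing all signs}

\begin{lemma}\label{order}
If $|x_{j-1}+x_j|\leq\La_j$ for some $j$, then $x$ and $-x$ are connected by a chain of
reflections.
\end{lemma}

\begin{proof}
For $n=1$ the assumption is $|x_1|\leq m$, and one reflection suffices. Let $n\geq2$.
The statement is invariant under cyclic renumbering, so we may assume
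$|x_0+x_1|\leq\La_1$. Sign changes preserve parity. Hence a sequence $y$ with
$y_j=\pm x_j$ is a path if and only if $y_{j-1}-y_j\leq\La_j$ for all $j$.

Arrange $1,\dots,n$ in a list as follows. Start with $1$. For $j=2,\dots,n$ in turn, put
$j$ at the end of the list if $x_{j-1}+x_j\geq0$, and at the beginning otherwise. Now
change the signs of the heights one at a time, in the order of the list.

Every intermediate sequence $y$ is a path. If both or neither of $x_{j-1},x_j$ have been
changed, then $y_{j-1}-y_j\leq\La_j$ by \eqref{adm}. If exactly one has been changed, then
$y_{j-1}-y_j=\pm(x_{j-1}+x_j)$. For $j=1$ this is at most $\La_1$ by assumption. For
$j\geq2$ the chosen order makes it equal to $-|x_{j-1}+x_j|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $Av(x)\neq0$. By Theorem \ref{reflect} and Lemma \ref{order}, we have
$|x_{j-1}+x_j|>\La_j\geq|x_j-x_{j-1}|$ for all $j$. So neighboring heights are nonzero and
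have the same sign. Let $\eps=\pm1$ be the common sign of all heights. Then
\begin{equation}\label{fusion}
\eps x_j>0,\qquad \eps(x_{j-1}+x_j)>\La_j\qquad\text{for all }j.
\end{equation}
Put $b_j=\eps x_j-1\geq0$. By \eqref{adm} and \eqref{fusion}, the sum $b_{j-1}+b_j$ has the
parity of $\La_j$, and $|b_j-b_{j-1}|\leq\La_j\leq b_{j-1}+b_j$. By the Clebsch--Gordan
formula, $(b_1,\dots,b_n)$ obeys the fusion rules. \qed

\medskip
{\bf Remark.} Conversely, the fusion rules for $(\eps x_j-1)$ imply \eqref{fusion}. Then
no reflection involves $x$, since a reflection at $j$ requires both $x_{j-1}+x_j\leq\La_j$
and $x_j+x_{j+1}\geq-\La_{j+1}$. This is Part I of the theorem in \cite[Sec.~10.2]{FV}.

\subsection{Roots of unity}

\begin{corollary}\label{root}
Let $2\eta=1/N$ for an integer $N\geq2$, and let $\psi$ be a Bethe eigenfunction with
$e^{2c}=1$. Then $A\psi(x+N)=(-1)^me^cA\psi(x)$, where $N$ is added to every height.
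If $0\leq k<N$ and $A\psi(x)\neq0$, then the numbers $b_j=x_j-1$ satisfy
\[
0\leq b_j\leq N-2,\qquad \La_j\leq b_{j-1}+b_j\leq 2N-4-\La_j\qquad\text{for all }j.
\]
\end{corollary}

Together with \eqref{adm}, these are the fusion rules for $U_{e^{2\pi i/N}}(sl_2)$ in
\cite[Sec.~11.5]{FV}.

\begin{proof}
The proof of Theorem \ref{main} for $\psi$ never divides by an elliptic factorial, so it
applies to this $\eta$. By \eqref{wf} and \eqref{psi},
$\psi_M(\la+1)=(-1)^me^c\psi_M(\la)$. The multiplier is $\pm1$, so $A\psi$ has the same
one. If $A\psi(x)\neq0$, then \eqref{fusion} holds for both $x$ and $x-N$. Since
$0\leq x_0<N$, the signs are $\eps=1$ and $\eps=-1$ respectively. Thus $0<x_j<N$ and
$\La_j<x_{j-1}+x_j<2N-\La_j$, and the claim follows by parity.
\end{proof}

\section{Restricted interaction-round-a-face models}\label{models}

\subsection{Transfer matrices, \cite{FV2}}
Let all $\La_j=1$. In this section all paths have admissible indices, that is,
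$x_j-x_{j-1}=\pm1$. In the conventions of \cite[Sec.~12.2]{FV}, the Boltzmann weights are
\begin{align*}
w(d-\eps,d-2\eps,d-\eps,d;\zeta)&=1,\\
w(d+\eps,d,d-\eps,d;\zeta)&=
\frac{\theta(2\eta(d+\eps))\,\theta(\zeta)}{\theta(2\eta d)\,\theta(\zeta-2\eta)},\\
w(d-\eps,d,d-\eps,d;\zeta)&=
-\frac{\theta(2\eta d-\eps\zeta)\,\theta(2\eta)}{\theta(2\eta d)\,\theta(\zeta-2\eta)}
\end{align*}
for $\eps=\pm1$, and all other weights are zero. The row-to-row transfer matrix has the
entries
\[
T_{y,x}(\zeta)=\prod_{j=1}^n w(y_j,x_j,x_{j-1},y_{j-1};\zeta-z_j).
\]
The eigenfunction property recalled in Section \ref{bethe} reads
\begin{equation}\label{eigen}
\sum_xT_{y,x}(\zeta)\,\psi(x)=\mathcal E(\zeta)\,\psi(y),
\end{equation}
where the sum is over the paths with $x_j=y_j\pm1$. For each index of $y$, this is an
identity of meromorphic functions of $y_0$ and $\zeta$. The transfer matrix of a
{\it restricted model} is the submatrix of $T$ in which all heights of $x$ and $y$ lie in
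the range given in Theorem \ref{irf}.

\subsection{Proof of Theorem \ref{irf}}
The weights are unchanged under $(d,\eps)\to(-d,-\eps)$. Hence $T_{-y,-x}=T_{y,x}$, and
$A\psi$ also satisfies \eqref{eigen}. Let the heights of $y$ lie in the given range. Then
all $\theta(2\eta y_j)$ are nonzero, so every term of \eqref{eigen} is regular at $y$.

If a path $x$ in the sum leaves the range, one of its heights is $0$ or, in case II, $N$.
If a height is $0$, then \eqref{fusion} fails and $A\psi(x)=0$. If a height is $N$, then
$A\psi(x)=\pm A\psi(x-N)=0$ by Corollary \ref{root}. The remaining terms form the
eigenvalue equation of the restricted model. \qed

\medskip
{\bf Remark.} As in \cite{FV}, we do not address whether the restricted vector is nonzero.

\begin{thebibliography}{JLMP}

\bibitem[ABF]{ABF} G.~Andrews, R.~Baxter and P.~Forrester,
{\it Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities},
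J. Stat. Phys. 35 (1984), 193--266.

\bibitem[FO]{FO} B.~Feigin and A.~Odesskii,
{\it A family of elliptic algebras},
Internat. Math. Res. Notices (1997), no.~11, 531--539.

\bibitem[FRV]{FRV} G.~Felder, R.~Rim\'anyi and A.~Varchenko,
{\it Elliptic dynamical quantum groups and equivariant elliptic cohomology},
arXiv:1702.08060.

\bibitem[FTV1]{FTV1} G.~Felder, V.~Tarasov and A.~Varchenko,
{\it Solutions of the elliptic qKZB equations and Bethe ansatz I},
arXiv:q-alg/9606005.

\bibitem[FTV2]{FTV2} G.~Felder, V.~Tarasov and A.~Varchenko,
{\it Monodromy of solutions of the elliptic quantum Knizhnik--Zamolodchikov--Bernard
difference equations}, arXiv:q-alg/9705017.

\bibitem[FV]{FV} G.~Felder and A.~Varchenko,
{\it Resonance relations for solutions of the elliptic QKZB equations, fusion rules, and
eigenvectors of transfer matrices of restricted interaction-round-a-face models},
arXiv:math/9901111.

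\bibitem[FV2]{FV2} G.~Felder and A.~Varchenko,
{\it Algebraic Bethe ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_2)$},
arXiv:q-alg/9605024.

\bibitem[JLMP]{JLMP} M.~Jimbo, M.~Lashkevich, T.~Miwa and Y.~Pugai,
{\it Lukyanov's screening operators for the deformed Virasoro algebra},
arXiv:hep-th/9607177.

\bibitem[MV]{MV} E.~Mukhin and A.~Varchenko,
{\it Solutions of the qKZB equation in tensor products of finite dimensional modules over
the elliptic quantum group $E_{\tau,\eta}sl_2$}, arXiv:q-alg/9712056.

\bibitem[SV]{SV} K.~Styrkas and A.~Varchenko,
{\it Resonance relations, holomorphic trace functions and hypergeometric solutions to qKZB
and Macdonald--Ruijsenaars equations}, arXiv:math/0612330.

\end{thebibliography}

\end{document}
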